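\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\tpsi}{\tilde\psi}

\begin{document}

\title{Vector deformations of $G_2$-structures and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigorian proved that on a closed $7$-manifold, deforming a $G_2$-structure of
torsion class $W_1\oplus W_7$ by a vector field $v$ gives a torsion-free
structure only if the original structure is torsion-free and $v$ is parallel.
We prove this with three applications of Stokes' theorem, without computing the
deformed torsion, and assuming only that the deformed $3$-form is closed. The
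same argument treats deformations in the opposite direction. Independently, we
give a short derivation of the deformed torsion and of the equation for $v$
that prescribes it.
\end{abstract}

\section{Introduction}

A $G_2$-structure on a $7$-manifold can be described by a vector cross product,
as in the work of Gray \cite{Gray}, or by a positive $3$-form $\varphi$. It
determines a metric and a dual $4$-form $\psi$. Fern\'andez and Gray \cite{FG}
split its torsion into four components, lying in spaces $W_1$, $W_7$, $W_{14}$
and $W_{27}$. When all four vanish, the holonomy of the metric is contained in
$G_2$. The class $W_1\oplus W_7$ contains the nearly parallel structures, the
locally conformally parallel ones, and their conformal rescalings.

One may try to remove the torsion by passing to $\tphi=\varphi-v\hk\psi$, which
is positive for every vector field $v$. The main non-existence theorem of
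Grigorian \cite[Theorem 23]{Gr1} says that on a closed manifold this fails
throughout the class $W_1\oplus W_7$: the form $\tphi$ is torsion-free if and
only if $\varphi$ is already torsion-free and $\nabla v=0$. Our purpose is to
give a short proof. Sections \ref{sec:g2}--\ref{sec:def} contain standard
material, and the proof is in Section \ref{sec:main}. We show that if
$d\tphi=0$, then the fourth power of the $W_1$ component, the squared norm of
the $W_7$ component and $|\nabla v|^2$ are, one after another, divergences.
Thus the equation $d\tpsi=0$ is not needed. We also prove the statement in the
opposite direction \cite[Corollary 24]{Gr1} for closed manifolds. Its proof in
\cite{Gr1} assumes that these deformations can be undone by deformations of the
same kind, which is not the case. Section \ref{sec:local} is not used in these
proofs. There we obtain the torsion formula and its inverse
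\cite[Theorems 20 and 21]{Gr1} in terms of differential forms, together with
their local consequences.

These deformations were introduced by Karigiannis \cite{K1}, who computed the
new metric and $4$-form and asked whether the torsion class can be reduced. The
proof in \cite{Gr1} computes the full torsion of $\tphi$, solves for
$\nabla v$, and decomposes the condition $d^2v^\flat=0$ into components. It
treats the three strict classes separately, the last with computer algebra. The
sequel \cite{Gr2} applies the same method to nearly parallel $\tphi$. We know
of no other proof, and we use no result of these two papers. We do use the
first-order identities for the class $W_1\oplus W_7$ given by Cleyton and
Ivanov \cite{CI}, and we repeat their short derivation.

\section{$G_2$-structures}\label{sec:g2}

We use the sign conventions of \cite{Gr1}; for background see
\cite{Bryant,K2,K3}. Let $\varphi$ be a $G_2$-structure on $M$, with metric $g$
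and $4$-form $\psi=*\varphi$. We identify vectors with $1$-forms using $g$. At
each point there is an oriented orthonormal coframe in which
\begin{equation}\label{model}
\varphi=e^1\wedge\omega+\operatorname{Re}\Omega,\qquad
\psi=\tfrac12\omega^2-e^1\wedge\operatorname{Im}\Omega,
\end{equation}
where $\omega=e^{23}+e^{45}+e^{67}$ and
$\Omega=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7)$. Since $G_2$ is transitive
on $S^6$, the vector $e_1$ can be any unit vector. One reads off that
$\varphi\wedge\psi=7\,\vol$ and that, for any vector $X$,
\begin{gather}
*(X\wedge\varphi)=-X\hk\psi,\qquad *(X\wedge\psi)=X\hk\varphi,\qquad
(X\hk\varphi)\wedge\varphi=2X\wedge\psi,\label{stars}\\
X\wedge\varphi\wedge(X\hk\psi)=-4|X|^2\,\vol.\label{norm}
\end{gather}
We write $\Lambda^p_k$ for the irreducible $k$-dimensional summand of
$\Lambda^p$. In particular, $\Lambda^3_7=\{X\hk\psi\}$,
$\Lambda^5_7=\{X\wedge\psi\}$, and
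\begin{equation}\label{g2}
\mathfrak g_2=\Lambda^2_{14}=\{\sigma:\sigma\wedge\psi=0\}
=\{\sigma:\sigma\wedge\varphi=-*\sigma\}.
\end{equation}

A $2$-tensor splits as $B=b_1g+b_7\hk\varphi+b_{14}+b_{27}$, with
$b_{14}\in\Lambda^2_{14}$ and $b_{27}$ symmetric and traceless. In the notation
of \cite{K3,DGK}, its infinitesimal action on $\psi$ is
\begin{equation}\label{diamond}
B\diamond\psi:=\sum_{a,b}B_{ab}\,e^a\wedge(e_b\hk\psi)
=4b_1\psi-3b_7\wedge\varphi+b_{27}\diamond\psi,
\end{equation}
and $b_{27}\mapsto b_{27}\diamond\psi$ is an isomorphism onto $\Lambda^4_{27}$.
So the kernel of $B\mapsto B\diamond\psi$ is $\Lambda^2_{14}$. Moreover, a
symmetric tensor produces no $\Lambda^4_7$ component, that is,
\begin{equation}\label{sym}
\chi\wedge(B\diamond\psi)=0\qquad
\text{for $\chi\in\Lambda^3_7$ and $B$ symmetric.}
\end{equation}
Finally, with $(\nabla X)_{ab}=\nabla_aX_b$, the Lie derivative of $\psi$ is
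$\nabla X\diamond\psi+\nabla_X\psi$. Cartan's formula therefore gives
\begin{equation}\label{cartan}
d(X\hk\psi)=\nabla X\diamond\psi+\nabla_X\psi-X\hk d\psi.
\end{equation}

\section{$G_2$-structure torsion}\label{sec:tors}

The torsion $T=\tau_1g+\tau_7\hk\varphi+\tau_{14}+\tau_{27}$ is defined by the
first of the equations
\begin{equation}\label{nabla}
\nabla_X\varphi=T(X,\cdot)\hk\psi,\qquad
\nabla_X\psi=-T(X,\cdot)\wedge\varphi,
\end{equation}
and the second is its Hodge dual. For a $2$-tensor $B$ put
$\hat B=\sum B_{ab}\,e^a\wedge e^b$. Skew-symmetrizing \eqref{nabla} gives
\begin{equation}\label{dforms}
d\varphi=T\diamond\psi,\qquad
d\psi=-\hat T\wedge\varphi=-4\tau_7\wedge\psi+2*\tau_{14}.
\end{equation}
Hence $d\varphi$ and $d\psi$ determine $T$, and $T=0$ if and only if both
vanish \cite{FG}. The class $W_1\oplus W_7$ is defined by
$\tau_{14}=\tau_{27}=0$, or equivalently by
\begin{equation}\label{w17}
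d\varphi=4\tau_1\psi-3\tau_7\wedge\varphi,\qquad d\psi=-4\tau_7\wedge\psi.
\end{equation}

\begin{lemma}[cf.\ \cite{CI}]\label{lem:w17}
If $T\in W_1\oplus W_7$, then $d\tau_7=0$ and $d\tau_1=\tau_1\tau_7$.
Consequently $d(\tau_1^3\varphi)=4\tau_1^4\psi$.
\end{lemma}

\begin{proof}
The equation $d^2\psi=0$ says that $d\tau_7\wedge\psi=0$, so
$d\tau_7\in\Lambda^2_{14}$. The equation $d^2\varphi=0$ then reads
$4(d\tau_1-\tau_1\tau_7)\wedge\psi+3*d\tau_7=0$. The two terms lie in
$\Lambda^5_7$ and $\Lambda^5_{14}$, so both vanish. The last claim now follows
from \eqref{w17}.
\end{proof}

\section{Deformations of $G_2$-structures}\label{sec:def}

Fix a vector field $v$ and put
\begin{equation}\label{def}
\tphi=\varphi+\chi,\qquad \chi=-v\hk\psi\in\Lambda^3_7,\qquad m=1+|v|^2.
\end{equation}
In components, $\chi_{bcd}=v^e\psi_{bcde}$. Objects defined by $\tphi$ carry a
tilde; everything else refers to $\varphi$. The next lemma is a rearrangement
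of Karigiannis's formula for the new $4$-form.

\begin{lemma}[cf.\ \cite{K1}]\label{lem:def}
The form $\tphi$ is a $G_2$-structure, and
\begin{equation}\label{tpsi}
m^{1/3}\tpsi=m\psi+v\wedge\tphi.
\end{equation}
Furthermore,
\begin{equation}\label{pairings}
\tphi\wedge\psi=7\,\vol,\qquad
\varphi\wedge\tpsi=m^{-1/3}(7+3|v|^2)\,\vol.
\end{equation}
\end{lemma}

\begin{proof}
At a point, take $v=te_1$ in \eqref{model} and choose $z\in\mathbb C$ with
$z^3=1-it$, so that $|z|^6=m$. Then
$\tphi=e^1\wedge\omega+\operatorname{Re}(z^3\Omega)$. This has the form
\eqref{model} in the coframe obtained by multiplying $e^1$ by $|z|^{-2}$ and
each $e^{2j}+ie^{2j+1}$ by $z$. So $\tphi$ is positive, and
\[
m^{1/3}\tpsi=\tfrac m2\omega^2
-e^1\wedge(\operatorname{Im}\Omega-t\operatorname{Re}\Omega)
=m\psi+v\wedge\tphi .
\]
The first identity in \eqref{pairings} holds because $\chi\wedge\psi=0$. The
second follows from \eqref{tpsi} and \eqref{norm}.
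\end{proof}

\section{Deformations to and from the torsion-free class}\label{sec:main}

Grigorian's theorem is the equivalence of (i) and (iii) below.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a $G_2$-structure with $T\in W_1\oplus W_7$ on a closed
manifold $M$, and let $\tphi$ be given by \eqref{def}. The following are
equivalent:
\begin{enumerate}
\item[(i)] $\tphi$ is torsion-free;
\item[(ii)] $d\tphi=0$;
\item[(iii)] $T=0$ and $\nabla v=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (iii) holds, then $\tphi$ and $\tpsi$ are $\nabla$-parallel by \eqref{def}
and \eqref{tpsi}. They are therefore closed, which gives (i). Clearly (i)
implies (ii). Now suppose that $d\tphi=0$.

\emph{Step 1.} By Lemma \ref{lem:w17} and \eqref{pairings},
\[
d(\tau_1^3\varphi\wedge\tphi)=4\tau_1^4\,\psi\wedge\tphi=28\,\tau_1^4\,\vol.
\]
Stokes' theorem gives $\tau_1=0$.

\emph{Step 2.} Put $\gamma=\tau_7\hk\psi$. Since now $T=\tau_7\hk\varphi$, we
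have $T(\tau_7,\cdot)=0$, and so $\nabla_{\tau_7}\psi=0$. By \eqref{cartan} and
\eqref{w17},
\[
d\gamma=\nabla\tau_7\diamond\psi+4\tau_7\hk(\tau_7\wedge\psi)
=\bigl(\nabla\tau_7+|\tau_7|^2g-4\tau_7\otimes\tau_7\bigr)\diamond\psi.
\]
The tensor in brackets is symmetric because $d\tau_7=0$, so
$\chi\wedge d\gamma=0$ by \eqref{sym}. Also
$d\chi=-d\varphi=3\tau_7\wedge\varphi$. Hence, by \eqref{norm},
\[
d(\chi\wedge\gamma)=3\tau_7\wedge\varphi\wedge\gamma=-12\,|\tau_7|^2\,\vol.
\]
Stokes' theorem gives $\tau_7=0$, and thus $T=0$.

\emph{Step 3.} Now \eqref{cartan} reads $\nabla v\diamond\psi=-d\chi=0$, so
$\nabla v\in\Lambda^2_{14}$. In particular $\nabla v$ is skew-symmetric and
$dv=2\nabla v$. By \eqref{g2},
\[
d(v\wedge dv\wedge\varphi)=dv\wedge dv\wedge\varphi=-|dv|^2\,\vol.
\]
Stokes' theorem gives $\nabla v=0$.
\end{proof}

Step 3 is the familiar fact that an infinitesimal symmetry of a torsion-free
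$G_2$-structure on a closed manifold is parallel. The first two steps also work
when $\tphi$ is the structure with torsion.

\begin{theorem}\label{thm:reverse}
Let $\varphi$ be a torsion-free $G_2$-structure on a closed manifold. If
$\tilde T\in\tilde W_1\oplus\tilde W_7$, then $\nabla v=0$ and $\tilde T=0$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:w17}, applied to $\tphi$, gives
$d(\tilde\tau_1^3\tphi\wedge\varphi)=4\tilde\tau_1^4\,\tpsi\wedge\varphi$. By
\eqref{pairings} and Stokes' theorem, $\tilde\tau_1=0$. Thus
$d\chi=d\tphi=-3\theta\wedge(\varphi+\chi)$, where $\theta$ is the closed
$1$-form $\tilde\tau_7$. Put $\gamma=\theta\hk\psi$. Both
$d\gamma=\nabla\theta\diamond\psi$ and
$\theta\wedge\gamma=(\theta\otimes\theta)\diamond\psi$ have zero wedge product
with $\chi$, by \eqref{sym}. Therefore
\[
d(\chi\wedge\gamma)=-3\theta\wedge\varphi\wedge\gamma=12\,|\theta|^2\,\vol,
\]
and $\theta=0$. So $d\tphi=0$, and Theorem \ref{thm:main} applies.
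\end{proof}

In \cite{Gr1} this statement is deduced from the previous one by writing
$\varphi$ as a vector deformation of $\tphi$ \cite[Lemma 19]{Gr1}. That
requires $\chi\in\tilde\Lambda^3_7$, and hence $\chi\wedge\tpsi=0$. However,
\eqref{tpsi} and \eqref{norm} give $\chi\wedge\tpsi=4m^{-1/3}|v|^2\,\vol$. So
such an inverse exists only where $v=0$, and a direct argument is needed.

\section{Torsion for $\Lambda_7$ deformations}\label{sec:local}

In this section $M$ need not be compact and $T$ is arbitrary. For a $4$-form
$P$, let $D(P)$ be the unique $2$-tensor orthogonal to $\Lambda^2_{14}$ with
$D(P)\diamond\psi=P$. The map \eqref{diamond} multiplies squared norms by $16$,
$6$ and $2$ on the summands of dimension $1$, $7$ and $27$, where
$|B|^2=\sum B_{ab}^2$. So, explicitly,
\[
D(P)=\bigl(\tfrac1{16}\pi_1+\tfrac16\pi_7+\tfrac12\pi_{27}\bigr)P',\qquad
P'_{ab}=\langle P,e^a\wedge(e_b\hk\psi)\rangle .
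\]
By \eqref{dforms}, applied to $\tphi$,
\begin{equation}\label{recover}
\tilde T=\tilde D(d\tphi)+\tfrac12\tilde\pi_{14}(\tilde*\,d\tpsi).
\end{equation}
It is therefore enough to compute $d\tphi$ and $d\tpsi$. Define a $4$-form $E$
and, for a $2$-tensor $A$, a $5$-form $L(A)$ by
\begin{align*}
E&=T\diamond\psi+T(\cdot,v)\wedge\varphi-\hat T\wedge(v\hk\varphi),\\
L(A)&=\hat A\wedge\tphi
+2A(\cdot,v)\wedge\bigl(\psi-\tfrac13m^{-2/3}\tpsi\bigr).
\end{align*}

\begin{theorem}\label{thm:torsion}
The torsion of $\tphi$ is given by \eqref{recover}, where
\begin{align}
d\tphi&=E-\nabla v\diamond\psi,\label{dtphi}\\
m^{1/3}d\tpsi&=L(\nabla v)-m\,\hat T\wedge\varphi-v\wedge d\tphi.\label{dtpsi}
\end{align}
\end{theorem}

\begin{proof}
Insert \eqref{nabla} and \eqref{dforms} into \eqref{cartan}. Since
$v\hk\hat T=T(v,\cdot)-T(\cdot,v)$, we get
\[
d(v\hk\psi)=\nabla v\diamond\psi-T(\cdot,v)\wedge\varphi
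+\hat T\wedge(v\hk\varphi),
\]
which gives \eqref{dtphi}. For \eqref{dtpsi}, differentiate \eqref{tpsi} and
use $dv=\widehat{\nabla v}$ and $dm=2(\nabla v)(\cdot,v)$.
\end{proof}

We now solve for $\nabla v$. Given a $2$-tensor $S$, put
$\alpha=S\mathbin{\tilde\diamond}\tpsi$ and $\beta=-\hat S\wedge\tphi$. These
are the values of $d\tphi$ and $d\tpsi$ when $\tilde T=S$. With
$X\times Y=\varphi(X,Y,\cdot)$, define in turn
\begin{gather*}
A_0=D(E-\alpha),\qquad
Q=\tfrac12*\bigl(L(A_0)-m\,\hat T\wedge\varphi-v\wedge\alpha
-m^{1/3}\beta\bigr),\\
q=v\hk Q,\qquad \xi=\frac{9q-3\,v\times q}{9+|v|^2}.
\end{gather*}
None of these involves derivatives of $v$.

\begin{theorem}\label{thm:inverse}
The structure $\tphi$ has torsion $S$ if and only if
\begin{equation}\label{solution}
\nabla v=A_0+Q+\tfrac13m^{-2/3}*(\xi\wedge\tpsi).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\tilde T=S$. By \eqref{dtphi}, $\nabla v=A_0+\sigma$ with
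$\sigma\in\Lambda^2_{14}$. Put $\eta=v\hk\sigma$. Contracting
$\sigma\wedge\psi=0$ with $v$ gives $\sigma\wedge\chi=\eta\wedge\psi$, so that
\[
\tfrac12L(\sigma)=-*\sigma+\tfrac13m^{-2/3}\eta\wedge\tpsi .
\]
Equation \eqref{dtpsi} therefore becomes
\begin{equation}\label{sigma}
\sigma=Q+\tfrac13m^{-2/3}*(\eta\wedge\tpsi).
\end{equation}
Contract this with $v$, using $m^{-2/3}\tpsi=\psi+m^{-1}v\wedge\tphi$. The term
containing $v\wedge\tphi$ drops out, and \eqref{stars} leaves
$\eta+\frac13v\times\eta=q$. As $\eta\perp v$, we have
$v\times(v\times\eta)=-|v|^2\eta$. Hence $\eta=\xi$, and \eqref{sigma} gives
\eqref{solution}.

For the converse, fix a point and the values of $v$ and $T$ there. Then
$\nabla v$ can take any value at this point, and by Theorem \ref{thm:torsion}
the map $\nabla v\mapsto\tilde T$ is an affine map of the space of $2$-tensors
to itself. We have shown that \eqref{solution} is a left inverse. So the map is
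injective, hence bijective, and \eqref{solution} is also a right inverse.
\end{proof}

Theorems \ref{thm:torsion} and \ref{thm:inverse} play the role of
\cite[Theorems 20 and 21]{Gr1}; we do not expand them in indices. The further
necessary condition stated there is $d(dv)=0$. Taking $T=S=0$ in
\eqref{solution}, we recover \cite[Corollary 22]{Gr1}.

\begin{corollary}
On any manifold, if $T=0$, then $\tilde T=0$ if and only if $\nabla v=0$.
\end{corollary}

The next statement includes \cite[Theorem 25]{Gr1}.

\begin{corollary}
Let $M$ be connected. If $T=\tau g$ and $\tilde T=\tilde\tau\tilde g$ with
$\tilde\tau\not\equiv0$, then $v=0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:w17}, $\tau$ and $\tilde\tau$ are constant. Put
$k=m^{-1/3}\tilde\tau$ and $c=\tau+k(3m-4)$. By \eqref{tpsi},
$\alpha=4k\bigl(m\psi+v\wedge\varphi-(v\otimes v)\diamond\psi\bigr)$, while
$\beta=0$. So \eqref{diamond} gives
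\[
A_0=(\tau-km)g+4k\,v\otimes v-\tfrac13(\tau-4k)\,v\hk\varphi .
\]
Here $A_0(\cdot,v)=cv$, and $(v\hk\varphi)\wedge\tphi=2v\wedge\psi$. It follows
that $L(A_0)=4km\,v\wedge\psi=v\wedge\alpha$. Thus $Q=0$ and $\nabla v=A_0$,
which gives
\[
dm=2cv,\qquad dv=-\tfrac23(\tau-4k)\,v\hk\varphi,\qquad
\operatorname{div}v=7c-24k|v|^2 .
\]
Suppose that $v$ is nowhere zero on some ball. There $v\wedge d(cv)=0$ gives
$c\,(\tau-4k)=0$. Both factors are strictly monotone functions of $m$, so $m$
is constant on the ball and $c=0$. Then $\tau-4k=-3km$ is a nonzero constant,
so $v\hk\varphi$ is closed. Since $d\psi=0$, the form
$(v\hk\varphi)\wedge\psi=3*v$ is closed too. This contradicts
$\operatorname{div}v=-24k|v|^2\neq0$.
\end{proof}

\section{Concluding remarks}

In Theorem \ref{thm:main} the obstruction is already present in the equation
$d\tphi=0$, which is linear in $v$. In particular, a vector deformation of a
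structure in $W_1\oplus W_7$ on a closed manifold cannot produce a closed
$G_2$-structure with nonzero torsion.

Compactness cannot be dropped from Theorem \ref{thm:reverse}, although it is
not mentioned in the statement of \cite[Corollary 24]{Gr1}. Take the flat
structure on $\mathbb R^7$ and the position vector field $v$, so that
$\nabla v=g$. Theorem \ref{thm:torsion} and \eqref{tpsi} give
\[
d\tphi=-4m^{-2/3}\tpsi+4m^{-1}v\wedge\tphi,\qquad
d\tpsi=\tfrac{16}{3}m^{-1}v\wedge\tpsi .
\]
This is \eqref{w17} with $\tilde\tau_1=-m^{-2/3}$ and
$\tilde\tau_7=-\frac43m^{-1}v$, so $\tphi$ lies in the strict class
$\tilde W_1\oplus\tilde W_7$.

Step 2 depends on the absence of a $\Lambda^3_{27}$ component in $\chi$, and
our method says nothing about deformations that have one.

\end{document}
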